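\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
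\newcommand{\MCor}{\mathbf{\underline{M}Cor}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\RSC}{\mathbf{RSC}_{\Nis}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hen}[2]{#1^h_{|#2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Purity of reciprocity sheaves over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the perfectness hypothesis from Saito's purity theorem for reciprocity sheaves. We deduce the Gersten conjecture of Kahn--Saito--Yamazaki, in its semi-local and universally exact form, over every field. We also find the exact range of the modulus refinement of the theorem among simple normal crossing moduli: purity holds for all semipure cube-invariant sheaves with $M$-reciprocity if and only if any two components of the modulus which meet have coprime multiplicities.
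\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field and $\Sm$ the category of smooth separated $k$-schemes of finite type. A \emph{reciprocity sheaf} \cite{ksy,ksy2} is a Nisnevich sheaf with transfers on $\Sm$ each of whose sections admits a modulus, in a sense which extends that of Rosenlicht and Serre. These sheaves form a category $\RSC$. It contains the homotopy invariant sheaves with transfers, the smooth commutative algebraic groups and the sheaves $\Omega^i$.

Saito \cite[Th.~0.2]{sai} proved that, for $k$ perfect, the local cohomology of a reciprocity sheaf at a point $x$ of codimension $n$ of $X\in\Sm$ is concentrated in degree $n$. His proof cuts out $x$ by a flag of smooth subschemes, and no such flag exists when $k(x)/k$ is inseparable. In general one still has an isomorphism of henselizations (Lemma \ref{lem;point})
\begin{equation}\label{eq;eps}
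\hen Xx\simeq\hen{(\A^n_K)}z .
\end{equation}
Here $K/k$ is finitely generated and separable, $p_1,\dots,p_n$ are closed points of $\A^1_K$ purely inseparable over $K$, and $z$ is the unique point of $p_1\times_K\dots\times_Kp_n$. Put $U_i=\A^1_K-p_i$.

\begin{thm}\label{thm;purity}
Let $k$ be any field and $F\in\RSC$. For $X\in\Sm$ and $x\in X^{(n)}$ with $n>0$, we have
\[H^i_x(X_\Nis,F)=0\quad\text{for }i\ne n.\]
Moreover \eqref{eq;eps} induces an isomorphism (with products over $K$)
\[H^n_x(X_\Nis,F)\simeq\Coker\Big(\bigoplus_{i=1}^nF\big(\A^1_K\times\prod_{j\neq i}U_j\big)\to F\big(\prod_{j}U_j\big)\Big).\]
\end{thm}

If $k(x)/k$ is separable, we can take $K=k(x)$ and $p_i=0$, and we recover Saito's formula.

\begin{thm}\label{thm;gersten}
Let $k$ be any field and $F\in\RSC$.
\begin{itemize}
\item[(1)] If $Y$ is a semi-localization of a smooth affine $k$-scheme, the Cousin complex
\[0\to F(Y)\to\bigoplus_{x\in Y^{(0)}}F(x)\to\bigoplus_{x\in Y^{(1)}}H^1_x(Y_\Nis,F)\to\cdots\]
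is universally exact.
\item[(2)] $H^i_Z(X_\Zar,F)\simeq H^i_Z(X_\Nis,F)$ for all $X\in\Sm$, all closed $Z\subset X$ and all $i$.
\end{itemize}
\end{thm}

This gives part (1) of \cite[Conj.~1]{ksy} and the comparison in its part (2), which were conjectured for perfect $k$ only. The remaining clause of that conjecture, on reciprocity of the presheaves $H^i(-,F)$, is not treated here. Exactness in (1) for $k$ perfect and $Y$ henselian local is \cite[Cor.~0.3]{sai}.

For homotopy invariant sheaves over a perfect field these results are due to Voevodsky \cite{voe}. Suslin \cite{sus} treated imperfect fields after inverting the characteristic, an operation which kills $\mathbf G_a$ and $\Omega^i$. Druzhinin \cite{dru} proved strict homotopy invariance integrally over any field, and proposed the case of reciprocity sheaves as a further problem.

\subsection{Modulus refinements}
Write $\sC(k)$ for the category ${}^\tau\mathbf{CI}^{sp}_\Nis$ of \cite{sai}. Its objects are the $\bcube$-invariant semipure modulus sheaves with transfers which have $M$-reciprocity (see \S\ref{sec;cube}). By an \emph{snc pair} we mean a pair $\fX=(X,D)$, where $X\in\Sm$ and $D$ is an effective divisor such that each intersection of $r$ components of $|D|$ is smooth over $k$ and of codimension $r$ (or empty).

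\begin{thm}\label{thm;coprime}
Let $k$ be any field and $\fX=(X,D)$ an snc pair. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $H^i_x(X_\Nis,F_\fX)=0$ for all $F\in\sC(k)$, all $n$, all $x\in X^{(n)}$ and all $i\ne n$.
\item[(ii)] Any two distinct components of $|D|$ which meet have coprime multiplicities in $D$.
\end{itemize}
\end{thm}

For $k$ perfect, (i) was known when $|D|$ is smooth \cite[Th.~0.5]{sai} and when $D$ is reduced \cite[Th.~2.3]{sai2}. Both implications of Theorem \ref{thm;coprime} appear to be new even in characteristic zero. R\"ulling and Saito \cite[Th.~1.6]{rs1} proved Zariski--Nagata purity, which concerns $i=1$, for all multiplicities when $k$ is perfect, $X$ is projective and $F$ is the \emph{maximal} modulus sheaf attached to a reciprocity sheaf. When (ii) fails, our counterexample has $i=1$, so their theorem does not extend to all of $\sC(k)$. Smoothness of the strata cannot be weakened to regularity (Remark \ref{rem;regular}).

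Finally we remove the perfectness hypothesis from \cite[Th.~0.6]{sai}.

\begin{thm}\label{thm;cube}
For any field $k$, any $F\in\sC(k)$ and any snc pair $\fX=(X,D)$, the projection induces isomorphisms
\[H^i(X_\Nis,F_\fX)\simeq H^i((X\times\P^1)_\Nis,F_{\fX\otimes\bcube}).\]
\end{thm}

The paper is organized as follows.

In \S\ref{sec;cube} we recall the formalism. Our proofs use only those results of \cite{sai} which are established there over an arbitrary field.

In \S\ref{sec;contr} we extend Saito's contractions to arbitrary closed points of $\A^1$. In \S\ref{sec;fib} we prove two geometric lemmas.

In \S\ref{sec;van} we prove the basic vanishing theorem by induction on the dimension. The flag of smooth subschemes is replaced by the divisors $p_i\times\A^{n-1}_K$. The complement of such a divisor in a henselian local scheme is a generic fibre over a discrete valuation ring. The idea of running a Gersten argument on such generic fibres is taken from \cite{dru}.

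In \S\ref{sec;inv} we prove Theorem \ref{thm;cube} by Saito's d\'evissage, and we express local cohomology with modulus by sections on a torus.

In \S\ref{sec;tori} we split such sections into pieces each of which is wildly ramified along one character only. The splitting is modelled on the Farrell--Hsiang method for the $K$-theory of Laurent polynomial rings \cite{qui,dav}. In \S\ref{sec;mod} we use it to prove Theorem \ref{thm;coprime}.

In \S\ref{sec;rsc} we deduce Theorems \ref{thm;purity} and \ref{thm;gersten}.

\subsection*{Notation and conventions}
Cohomology is Nisnevich cohomology unless stated otherwise. The set of points of codimension $n$ is $X^{(n)}$. A scheme is \emph{essentially smooth} if it is a filtered limit of smooth schemes with affine \'etale transition maps. Presheaves are extended to such schemes by colimits. A \emph{local scheme} will always mean the henselization $\hen Yy$ of a smooth scheme at a point. In \S\S\ref{sec;cube}--\ref{sec;tori} the base field varies, and is usually called $K$.

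\section{$\bcube$-invariant sheaves}\label{sec;cube}

A \emph{modulus pair} over $K$ is a pair $\fX=(X,D)$ of a separated $K$-scheme of finite type and an effective Cartier divisor, with smooth interior $\fX^\circ=X-|D|$. The group $\MCor(\fX,(Y,E))$ is generated by the elementary finite correspondences between the interiors whose normalized closure in $X\times Y$ is proper over $X$ and satisfies $D\ge E$ after pullback \cite{kmsy}. Put
\[\fX\otimes(Y,E)=(X\times Y,D\times Y+X\times E),\qquad\bcube=(\P^1,\infty).\]
We write $X$ for $(X,\emptyset)$. The category $\sC(K)$ consists of the additive presheaves $F$ on $\MCor$ with the following properties.
\begin{itemize}
\item[(C1)] $F_\fX\colon U\mapsto F(U,D_{|U})$ is a sheaf on $X_\Nis$.
\item[(C2)] $F(\fX)\to F(\fX\otimes\bcube)$ is bijective.
\item[(C3)] $F(\fX)\to F(\fX^\circ)$ is injective.
\item[(C4)] $\varinjlim_NF(X,D+NE)\simeq F(X-|E|,D)$ for each modulus pair $(X,D+E)$ with $D,E$ effective Cartier divisors.
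\end{itemize}
Condition (C4) is equivalent to $M$-reciprocity by \cite[Rem.~1.5, Lem.~1.27]{sai}. By (C3) and \cite[Th.~3.1]{sai},
\begin{equation}\label{eq;inj}
F(X,D)\to F(K(X))\text{ is injective for $X$ smooth and integral.}
\end{equation}
We treat these injections as inclusions.

Put $F^\fY(\fX)=F(\fY\otimes\fX)$. Conditions (C1)--(C4) are preserved by $F\mapsto F^\fY$, by direct summands and by filtered colimits.

Let $K'/K$ be a separable extension. It is the filtered union of its smooth $K$-subalgebras $A$, and modulus pairs over $K'$ and their morphisms spread out over some $A$. Thus $F_{K'}(\fX)=\varinjlim_AF(\fX_A)$ defines $F_{K'}\in\sC(K')$.

We will use Rosenlicht's reciprocity law in the following form. Let $E$ be an effective divisor on $\P^1_K$, let $x$ be the coordinate on $C=\P^1-|E|$, and let $Y$ be smooth and integral. For $z\in\Cor(C\times Y,C)$, we say that the correspondence $\Theta=(z,pr_Y)$ from $C\times Y$ to itself \emph{replaces $x$ by $z$}.

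\begin{lemma}\label{lem;rec}
Let $L=K(C\times Y)$ and $d\in\Z$. Suppose that $z-d[x]=\dv(f)$ on $\P^1_L$, where $f\in L(t)^\times$ and $f\equiv1\bmod E$. Then $\Theta^*a=da$ for all $F\in\sC(K)$ and $a\in F((\P^1,E)\otimes Y)$.
\end{lemma}
\begin{proof}
The section $a$ gives an element of $F_L(\P^1_L,E)$. By \eqref{eq;inj} it suffices to show that this element vanishes on $\dv(f)$. We may assume $f$ is not constant. Its transposed graph is then a morphism $(\P^1_L,1)\to(\P^1_L,E)$ in $\MCor$, whose fibres at $0$ and $\infty$ differ by $\dv(f)$. Since $(\P^1,1)\simeq\bcube$, we conclude by (C2).
\end{proof}

\section{Contractions}\label{sec;contr}

Fix $F\in\sC(K)$. For a non-zero effective divisor $E$ and a closed point $p$ of $\A^1_K$, define quotient \emph{presheaves} on $\MCor$:
\[\sigma_EF=F^{(\A^1,E)}/F^{\A^1},\qquad\sigma_{\infty p}F=F^{\A^1-p}/F^{\A^1}=\varinjlim_N\sigma_{Np}F.\]
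For $E$ supported at the origin, the results of this section are close to \cite[Lem.~5.9, Lem.~7.1]{sai}.

\begin{lemma}\label{lem;split}
We have $F^{(\A^1,E)}=F^{\A^1}+F^{(\P^1,E+\infty)}$ as presheaves, and the two summands intersect in $F$. The presheaves $\sigma_EF$ and $\sigma_{\infty p}F$ belong to $\sC(K)$.
\end{lemma}
\begin{proof}
The intersection is $F^{\bcube}=F$ by (C1) and (C2). For the sum we may replace $F$ by $F^\fX$, so it suffices to consider $a\in F(\A^1,E)$. By (C4), $a\in F(\P^1,E+N\infty)$ for some $N\ge1$. Let $g(t)$ be the monic equation of $E$, take $s>N$, and put
\begin{align*}
z_1&=\dv(g^s(t-x)+1)-\dv(g^s+1),\\
z_2&=\dv(g^s+t-x)-\dv(g^s+1).
\end{align*}
The function
\[\frac{(g^s(t-x)+1)(g^s+t-x)}{(g^s+1)^2(t-x)}\]
is $1$ modulo $E+N\infty$. Hence $a=z_1^*a+z_2^*a$ by Lemma \ref{lem;rec}.

Since $z_1\in\Cor(\A^1,\A^1-|E|)$, we have $z_1^*a\in F(\A^1)$. Up to a constant cycle, $z_2$ is the transposed graph of $\varphi(t)=t+g(t)^s$. As $\varphi^*(E+\infty)\ge E+N\infty$, we get $z_2^*a\in F(\P^1,E+\infty)$.

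It follows that $\sigma_EF\simeq F^{(\P^1,E+\infty)}/F$. This is a direct summand of $F^{(\P^1,E+\infty)}$, because $\A^1-|E|$ has a zero-cycle of degree one. So $\sigma_EF\in\sC(K)$, and the same holds for the colimit $\sigma_{\infty p}F$.
\end{proof}

\begin{cor}\label{cor;h}
We have $F^{\Gm}=F^{\A^1}+F^{(\P^1-0,\infty)}$. There is a map $h\colon F^{\Gm}\to F^{\A^1}$ which is the identity on $F^{\A^1}$ and sends $b\in F^{\P^1-0}$ to the constant section $b(\infty)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem;split} to $E=N\cdot0$ and let $N\to\infty$. Then apply it to $E=1\cdot0$ in the coordinate $1/t$. We obtain amalgamated sums
\[F^{\Gm}=F^{\A^1}\oplus_FF^{(\P^1-0,\infty)}=F^{\A^1}\oplus_FF^{\P^1-0}\oplus_FF^{(\P^1,0+\infty)}.\]
Define $h$ on the last summand by evaluation at $1$.
\end{proof}

\begin{prop}\label{prop;exc}
Let $\fY=(Y,D)$ be a modulus pair with $Y$ smooth. Let $Q=F_{(\A^1,E)\otimes\fY}/F_{\A^1\otimes\fY}$ be the quotient sheaf on $\A^1\times Y$; it is supported on $|E|\times Y$. Then $(\sigma_EF)_\fY\to pr_*Q$ is an isomorphism.
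\end{prop}
\begin{proof}
The map is injective since $pr_*$ is left exact. Let $S=\hen Yy$. The connected components $Z$ of $E\times S$ are henselian and have one closed point each. The stalk of $pr_*Q$ at $y$ is the sum over these $Z$ of the groups
\[\varinjlim_XF(X,Z+D_X)/F(X,D_X).\]
Here $X$ runs through the connected affine \'etale neighbourhoods of $Z$ in $\A^1_S$. By Lemma \ref{lem;app} we may restrict to those $X$ for which $(X,Z)$ is a $V$-pair over $S$. For these, \cite[Th.~2.10, Cor.~2.21]{sai} states that
\[F(\A^1_S,Z+D)/F(\A^1_S,D)\to F(X,Z+D_X)/F(X,D_X)\]
is bijective. Elements of the source map to zero in the summands indexed by the other components. This proves surjectivity.
\end{proof}

Take $D=\emptyset$ and $E=Np$, and let $N\to\infty$. For every local scheme $S$ we obtain
\begin{equation}\label{eq;H1}
H^0_{p\times S}(\A^1_S,F)=0,\qquad H^1_{p\times S}(\A^1_S,F)=\sigma_{\infty p}F(S).
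\end{equation}

\section{Coordinates and fibrations}\label{sec;fib}

We use the following part of Gabber's presentation theorem \cite[Th.~3.1.1]{cthk}. Let $X$ be a smooth affine variety of dimension $d$ over an infinite field, $W\subsetneq X$ a closed subscheme and $x\in W$. Then there is a morphism $\varphi=(\psi,t)\colon X\to\A^{d-1}\times\A^1$, \'etale at $x$, such that $\psi_{|W}$ is finite and $\varphi_{|W}$ is an immersion near $x$. In particular $x$ and $\varphi(x)$ have the same residue field.

\begin{lemma}\label{lem;point}
Let $(X,D)$ be an snc pair over a field $k$ and let $x\in X^{(n)}$. Let $D_1,\dots,D_r$ be the components of $|D|$ through $x$. There is a $k$-isomorphism \eqref{eq;eps} with $p_1=\dots=p_r=0$ which carries $D_i$ to the $i$-th coordinate hyperplane. If $k(x)/k$ is separable, one can take $K=k(x)$ and all $p_i=0$.
\end{lemma}
\begin{proof}
Near $x$ choose an \'etale map $X\to\A^r\times\A^{d-r}$ whose first $r$ coordinates define the $D_i$. Put $Z=\bigcap D_i$. Then $\A^r\times Z$ is also \'etale over $\A^d$, and $(0,x)$ has the same image and the same residue field as $x$. Hence $\hen Xx\simeq\hen{(\A^r\times Z)}{(0,x)}$, and we may assume $r=0$.

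Suppose $k(x)/k$ is separable. Lifting a separating transcendence basis and using Hensel's lemma, we embed $k(x)$ in $\sO^h_{X,x}$ over $k$. A regular system of parameters then gives \eqref{eq;eps}.

Otherwise $k$ is infinite and $n>0$. Gabber's theorem for $W=\overline{\{x\}}$ reduces us to $X=\A^d$. Some $d-n$ of the coordinates form a transcendence basis of $k(x)/k$. If $K_0$ is the field they generate, $x$ is a closed point of $\A^n_{K_0}$. Let $K$ be the separable closure of $K_0$ in $k(x)$. Then $x$ lifts to a point $z\in\A^n_K$ with the same residue field, and we let the $p_i$ be its projections.
\end{proof}

The next lemma is a henselian presentation lemma over a discrete valuation ring; compare \cite{ss}.

\begin{lemma}\label{lem;fib}
Let $K$ be infinite, $p\in\A^1_K$ a closed point and $Y$ a smooth $K$-scheme. Let $\sX$ be the henselization of $\A^1\times Y$ at a point $z$ over $p$, and let $\sZ\subset\sX$ be the fibre over $p$. Let $W\subset\sX$ be a non-empty reduced closed subscheme not containing $\sZ$. Then there is a local scheme $V$ over $\A^1_K$, with closed point over $p$ and $\dim V=\dim\sX-1$, and an $\A^1_K$-morphism $\sX\to\A^1_V$ such that:
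\begin{itemize}
\item[(1)] $\sX$ is the henselization of $\A^1_V$ at a point;
\item[(2)] $W$ is finite over $V$, it maps isomorphically onto a closed subscheme of $\A^1_V$, and it is the preimage of this subscheme.
\end{itemize}
\end{lemma}
\begin{proof}
Descend $W$ to an affine Nisnevich neighbourhood $X$ of $z$ with irreducible fibre $X_p$. Then $W_p\ne X_p$. Apply Gabber's theorem to $(X_p,W_p,z)$ over $K(p)$, and lift the resulting functions to $X$. We get an $\A^1_K$-morphism
\[X\to(\A^1\times\A^{d-1})\times\A^1\]
which is \'etale at $z$ with trivial residue extension. Let $V$ be the henselization of $\A^1\times\A^{d-1}$ at the image of $z$. Then (1) holds.

The map $W\to V$ is quasi-finite at $z$. Hence $z$ is closed in its fibre, which gives the dimension formula, and the henselian scheme $W$ is finite over $V$. The map $W\to\A^1_V$ is finite and unramified, and is trivial on the residue field of the only closed point of $W$. So it is a closed immersion by Nakayama's lemma. Its preimage in $\sX$ is the henselization of $W$, which is $W$.
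\end{proof}

\section{Vanishing theorem}\label{sec;van}

\begin{thm}\label{thm;van}
Let $K$ be any field, $F\in\sC(K)$, $U\subset\A^1_K$ a dense open subset and $S$ a local scheme over $K$. Then $H^i(U\times S,F)=0$ for $i>0$.
\end{thm}

We first set up the induction. View $F$ as a sheaf on smooth $K$-schemes, and choose an injective resolution $F\to I$. For $Y$ smooth, $I^Y=I(Y\times-)$ is again a complex of injective sheaves.

Call a map of bounded below complexes of sheaves an \emph{$n$-equivalence} if it is a quasi-isomorphism on all local schemes of dimension $\le n$. It then induces an isomorphism on the hypercohomology of every noetherian essentially smooth scheme $B$ of dimension $\le n$. Indeed, the henselizations of $B$ are limits of local schemes of dimension $\le n$.

For a complex of presheaves $C$ and a closed point $p\in\A^1_K$, let $\Phi_pC$ be the total complex of $C^{\A^1}\to C^{\A^1-p}$. Then $(\Phi_pI)(S)$ computes $R\Gamma_{p\times S}(\A^1_S,F)$, and $\Phi_pF\to\sigma_{\infty p}F[-1]$ is a quasi-isomorphism of complexes of presheaves.

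Consider the following assertions. Each is made for all \emph{infinite} fields $K$ and all $F\in\sC(K)$.
\begin{itemize}
\item[$(A)_n$] $F^U\to I^U$ is an $n$-equivalence for every dense open $U\subset\A^1_K$.
\item[$(B)_n$] $\Phi_pF\to\Phi_pI$ is an $n$-equivalence for every closed point $p\in\A^1_K$.
\end{itemize}
Define $\delta\colon I^{\P^1}\to I^{\A^1}$ by $\delta(a)=a_{|\A^1}-a(\infty)$.

\begin{lemma}\label{lem;delta}
Let $K$ be any field. Suppose that $F^U\to I^U$ is an $n$-equivalence for $U=\A^1$ and $U=\Gm$. Then $\delta\colon H^i(\P^1_B,F)\to H^i(\A^1_B,F)$ vanishes for all $i$ and all noetherian essentially smooth $B$ of dimension $\le n$. If the hypothesis holds for all $n$, then $\delta$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $\sK(C)$ be the total complex of
\[C^{\A^1}\oplus C^{\P^1-0}\to C^{\Gm},\qquad(a,b)\mapsto a-b.\]
The map $I^{\P^1}\to\sK(I)$ is a quasi-isomorphism, and $\sK(F)\to\sK(I)$ is an $n$-equivalence. The map $\delta$ factors through the natural map $\sK(C)\to C^{\A^1}$, $(a,b)\mapsto a-b(\infty)$, for $C=I$. For $C=F$ this natural map is null-homotopic, by the map $h$ of Corollary \ref{cor;h}. This gives the first assertion.

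Under the last hypothesis, $\delta$ vanishes in the derived category. Its target is a bounded below complex of injectives, so it is null-homotopic.
\end{proof}

\begin{lemma}\label{lem;AB}
$(A)_{n-1}$ implies $(B)_n$.
\end{lemma}
\begin{proof}
Let $S$ be a local scheme of dimension $\le n$. By \eqref{eq;H1} we must show $H^{i+1}_{p\times S}(\A^1_S,F)=0$ for $i>0$. By excision this group is a finite sum of groups $H^i(\sX-\sZ,F)$, with $\sX,\sZ$ as in Lemma \ref{lem;fib} and $\dim\sX\le n+1$.

A class $\alpha\in H^i(\sX-\sZ,F)$ vanishes on a dense open subset. Let $W$ be the closure in $\sX$ of the complement of that subset in $\sX-\sZ$. We may assume $W\neq\emptyset$. The components of $W$ are proper closed subsets not contained in the prime divisor $\sZ$, so $W\not\supset\sZ$.

Take $V$ as in Lemma \ref{lem;fib}, and let $B\subset V$ be the complement of the fibre over $p$. Then $\dim B\le n-1$ and $\sX-\sZ=\sX\times_VB$. The class $\alpha$ lifts to
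\[H^i_{W_B}(\sX-\sZ,F)\simeq H^i_{W_B}(\A^1_B,F)\simeq H^i_{W_B}(\P^1_B,F).\]
So $\alpha$ is the restriction of a class $\beta\in H^i(\P^1_B,F)$ with $\beta(\infty)=0$. By Lemma \ref{lem;delta}, $\beta_{|\A^1_B}=\delta\beta=0$. Hence $\alpha=0$.
\end{proof}

\begin{lemma}\label{lem;BA}
For $n\ge1$, $(A)_{n-1}$ and $(B)_n$ imply $(A)_n$.
\end{lemma}
\begin{proof}
Let $S$ be a local scheme of dimension $n$. By Lemma \ref{lem;point}, after enlarging $K$ we may assume $S=\hen{(\A^n_K)}z$, where $z$ is the only point of $p_1\times\dots\times p_n$. Put $\Phi^{(c)}=\Phi_{p_c}\cdots\Phi_{p_1}$. As a complex of presheaves, $\Phi^{(c)}F$ is quasi-isomorphic to $G_c[-c]$, where
\[G_c=\sigma_{\infty p_c}\cdots\sigma_{\infty p_1}F\in\sC(K).\]

We claim that $\Phi^{(c)}F\to\Phi^{(c)}I$ is an $(n+1-c)$-equivalence for $1\le c\le n$. For $c=1$ this is $(B)_n$. Assume it for some $c<n$, put $p=p_{c+1}$, and let $S'$ be a local scheme of dimension $\le n-c$. Consider
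\[(\Phi^{(c+1)}F)(S')\to R\Gamma_{p\times S'}(\A^1_{S'},\Phi^{(c)}F)\to R\Gamma_{p\times S'}(\A^1_{S'},\Phi^{(c)}I).\]
The first map is a quasi-isomorphism by $(B)_n$ for $G_c$. So is the second, because $\dim\A^1_{S'}\le n+1-c$. The last term is $(\Phi^{(c+1)}I)(S')$, which proves the claim.

Thus $\Phi F\to\Phi I$ is a $1$-equivalence for $\Phi=\Phi^{(n)}$. For $Y=\Spec K$ or $Y=U$ we have $H^{>0}(Y,G_n)=0$ by $(A)_0$. Therefore
\begin{equation}\label{eq;Phi}
(\Phi F)(Y)\to(\Phi I)(Y)=R\Gamma_{z\times Y}(\A^n\times Y,F)
\end{equation}
is a quasi-isomorphism. For $Y=U$ this map factors as
\[(\Phi F)(U)=(\Phi F^U)(K)\to R\Gamma_z(\A^n_K,F^U)\to R\Gamma_z(\A^n_K,I^U).\]
The first arrow is \eqref{eq;Phi} for $F^U\in\sC(K)$ and $Y=\Spec K$. Hence the second arrow is a quasi-isomorphism.

So the cone $C$ of $F^U\to I^U$ satisfies $R\Gamma_z(S,C)=0$. By $(A)_{n-1}$ also $R\Gamma(S-z,C)=0$. Thus $C(S)$ is acyclic.
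\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;van}]
For $(A)_0$ we may enlarge $K$, and must show $H^1(U,F)=0$. This group is the cokernel of $F(K(t))\to\bigoplus_pH^1_p(U,F)$, which vanishes by \eqref{eq;H1}. Lemmas \ref{lem;AB} and \ref{lem;BA} now give the theorem for infinite $K$.

Let $K$ be finite, $i>0$ and $\alpha\in H^i(U\times S,F)$. For a prime $\ell$, let $K_\ell$ be the $\Z_\ell$-extension of $K$. Then $S\otimes K_\ell$ is a finite sum of local schemes over $K_\ell$. So $\alpha$ dies over a finite subextension $K'$, that is, in $H^i(U\times S,F^{\Spec K'})$. The transfer $F^{\Spec K'}\to F$ shows that $\alpha$ is killed by a power of $\ell$. Using two primes, we get $\alpha=0$.
\end{proof}

\section{$\bcube$-invariance of cohomology}\label{sec;inv}

Theorem \ref{thm;cube} follows from (C2) and the case $\fC=\bcube$ of the next result.

\begin{thm}\label{thm;vanM}
Let $F\in\sC(K)$ and let $\fX=(X,D)$ be an snc pair. Let $\fC=(C,E)$ be either $\bcube$ or a modulus pair with $C$ dense open in $\A^1_K$. Then $R^ipr_*F_{\fC\otimes\fX}=0$ for $i>0$, where $pr\colon C\times X\to X$ is the projection.
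\end{thm}
\begin{proof}
First let $C\subset\A^1$ and $E=\emptyset$. We prove the vanishing at $x\in X$ by induction on the number $r$ of components of $D$ through $x$. The case $r=0$ is Theorem \ref{thm;van}. For $r>0$, Lemma \ref{lem;point} allows us to assume $\fX=(\A^1,m\cdot0)\otimes\fY$, where the modulus of $\fY$ has $r-1$ components. Proposition \ref{prop;exc} gives an exact sequence
\[0\to F_{C\otimes\A^1\otimes\fY}\to F_{C\otimes\fX}\to\iota_*(\sigma_{m\cdot0}F)_{C\otimes\fY}\to0,\]
where $\iota$ is the zero section. The induction hypothesis applies to both outer terms.

For general $E$, the sheaf $F_{\fC\otimes\fX}/F_{C\otimes\fX}$ is supported on a finite $X$-scheme, so it has no higher direct images.

For $\fC=\bcube$, use the cover of $\P^1$ by $\A^1$ and $\P^1-0$. The assertion follows from the cases already proved and the first part of Corollary \ref{cor;h}.
\end{proof}

Fix positive integers $m_1,\dots,m_r$. For $J\subset\{1,\dots,r\}$ let $\fX_J=(X_J,D_J)$ be the tensor product whose $i$-th factor is $(\A^1,m_i\cdot0)$ for $i\in J$ and $\Gm$ for $i\notin J$. For $G\in\sC(K)$ put $M_J=G(\fX_J)\subset G(\Gm^r)$. The inclusions, with alternating signs, define a complex in degrees $0,\dots,r$:
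\[M^\bullet(G):\quad M_{\{1,\dots,r\}}\to\bigoplus_{|J|=r-1}M_J\to\dots\to\bigoplus_{|J|=1}M_J\to M_\emptyset.\]

\begin{cor}\label{cor;local}
In the situation of Lemma \ref{lem;point}, let $m_i$ be the multiplicity of $D_i$ in $D$. For $F\in\sC(k)$ put $G=\sigma_{\infty p_{r+1}}\cdots\sigma_{\infty p_n}F_K\in\sC(K)$. Then
\[R\Gamma_x(X,F_{(X,D)})\simeq M^\bullet(G)[r-n].\]
\end{cor}
\begin{proof}
We may assume $X=\A^n_K$ and $x=z$. The left side is the total complex of the $n$-cube formed by the cohomology of the open sets $\prod C_i$, where $C_i$ is $\A^1$ or $\A^1-p_i$. We have $pr_*F_{\fC\otimes\fX}=(F^\fC)_\fX$, so Theorem \ref{thm;vanM}, applied $n$ times, shows that these open sets have no higher cohomology. In the resulting cube of sections, the direction $i>r$ amounts to applying $\sigma_{\infty p_i}[-1]$.
\end{proof}

\section{Slopes on tori}\label{sec;tori}

In this section $\ell$ is a prime, possibly the characteristic, and $F\in\sC(K)$ takes values in $\Z_{(\ell)}$-modules. Let $T$ be a split torus of rank $r\ge1$ with character lattice $\Lambda$, and put $\Lambda^\vee=\Hom(\Lambda,\R)$. We need moduli on $T$ with real multiplicities (compare the $\Q$-moduli in \cite{koi}).

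A \emph{valued point} is a point with values in a field $L\supset K$ equipped with a valuation $v\colon L^\times\to\R$ trivial on $K$. A valued point $t$ of $T$ defines $\nu_t\in\Lambda^\vee$ by $\nu_t(\chi)=v(\chi(t))$. Let $\fX=(X,D)$ be a modulus pair. A valued point $x$ of $\fX^\circ$ is \emph{centred} if it extends to $\Spec\sO_L\to X$. In that case $v_x(D)$ denotes the valuation of a local equation of $D$.

\begin{defn}
Let $\mu\colon\Lambda^\vee\to[0,\infty]$ be a function. We define $F[\mu]\subset F(T)$ as the submodule of those $a$ such that $\Gamma^*a\in F(\fX)$ for every $\fX=(X,D)$ and every $\Gamma\in\Cor(\fX^\circ,T)$ with the following property: $v_x(D)\ge\mu(\nu_t)$ for all valued points $(x,t)$ of $|\Gamma|$ with $x$ centred.
\end{defn}

We use three formal properties.
\begin{itemize}
\item[(T1)] If $\fY=(Y,E)$ is proper with interior $T$ and $v_t(E)\le\mu(\nu_t)$ for all $t$, then $F(\fY)\subset F[\mu]$.
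\item[(T2)] If $\fX=(X,D)$ has interior $T$ and $v_t(D)\ge\mu(\nu_t)$ for all centred $t$, then $F[\mu]\subset F(\fX)$.
\item[(T3)] Let $T'$ be a split torus and $\Theta\in\Cor(T',T)$. If $\mu'(\nu_{t'})\ge\mu(\nu_t)$ for all valued points $(t',t)$ of $|\Theta|$, then $\Theta^*F[\mu]\subset F[\mu']$.
\end{itemize}
Indeed, (T1) holds because an inequality of divisors on a normal scheme is tested by discrete valuations. For (T2) take $\Gamma=\mathrm{id}$. For (T3), note that a valued point of $|\Theta\circ\Gamma|$ lifts to $|\Gamma|\times_{T'}|\Theta|$ after a finite extension of $L$.

An isogeny $\pi$ of tori identifies their spaces $\Lambda^\vee$. By (T3), $\pi^*$ and the transfer $\pi_*$ both preserve $F[\mu]$. Moreover $\pi_*\pi^*=\deg\pi$, and $\pi^*\pi_*$ is translation by the zero-cycle $[\ker\pi]$.

\begin{defn}\label{def;tame}
Fix a basis $u,w_2,\dots,w_r$ of $\Lambda$, used as coordinates on $T$. Put $\|\nu\|=|\nu(u)|+\sum_j|\nu(w_j)|$.
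\begin{itemize}
\item[(1)] A section $a\in F(T)$ is \emph{tame} if for each $j\ge2$ it lies in $F((\P^1,0+\infty)\otimes\Gm^{r-1})$, where $w_j$ is the coordinate of the first factor.
\item[(2)] A \emph{direction} is a $\xi\in\Hom(\Lambda,\Q)$ with $\xi(u)=1$. For $\lambda,C\ge0$ put
\[\mu_{\xi,\lambda,C}(\nu)=\begin{cases}\lambda\nu(u)+C\|\nu-\nu(u)\xi\|&\text{if }\nu(u)\ge0,\\ \infty&\text{if }\nu(u)<0.\end{cases}\]
We say that $a$ has \emph{slope $\le\lambda$ at $\xi$} if $a\in F[\mu_{\xi,\lambda,C}]$ for some $C$.
\end{itemize}
\end{defn}

If $a\in F[\mu]$ with $\mu$ Lipschitz and positively homogeneous, then $a$ has slope $\le\mu(\xi)$ at $\xi$. By (C4) and (T1), every section lies in $F[\mu]$ for some such $\mu$.

\begin{lemma}\label{lem;slope}
Let $a$ be tame and of slope $\le\lambda$ at $\xi$. Then $a\in F[\mu_{\xi,\lambda,\ep}]$ for every $\ep>0$. Moreover $a$ has slope $\le\lambda'$ at $\xi'$ for every $\lambda'>\lambda$ and every direction $\xi'$.
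\end{lemma}
\begin{proof}
Choose an integer $s>0$ such that all $c_j=s\xi(w_j)$ are integers. Let $\Theta_j\in\Cor(T,T)$ replace $w_j$ by
\[\dv(t^{s+1}-w_ju^{c_j})-\dv(t^s+u^{c_j}).\]
The function $(t^{s+1}-w_ju^{c_j})/((t^s+u^{c_j})(t-w_j))$ takes the value $1$ at $0$ and at $\infty$. So $\Theta_j^*a=a$ by Lemma \ref{lem;rec}.

At a valued point of $|\Theta_j|$, the number $v(t)-\xi(w_j)v(u)$ is either $0$ or $(v(w_j)-\xi(w_j)v(u))/(s+1)$. Hence $\Theta_2\circ\dots\circ\Theta_r$ preserves $\nu(u)$ and divides $\|\nu-\nu(u)\xi\|$ by at least $s+1$. By (T3), $a\in F[\mu_{\xi,\lambda,C}]$ implies $a\in F[\mu_{\xi,\lambda,C/(s+1)}]$, and $s$ can be arbitrarily large.

The last assertion follows from the first, since for $\nu(u)\geq0$ we have
\[\|\nu-\nu(u)\xi\|\le\|\nu-\nu(u)\xi'\|+\nu(u)\|\xi-\xi'\|.\qedhere\]
\end{proof}

\begin{lemma}\label{lem;small}
Let $a$ be tame and of slope $\le\lambda$ at $\xi$. Assume that $\lambda<1$, or that $\lambda=1$ and $\xi(\Lambda)\subset\Z_{(\ell)}$. Then $a$ has slope $\le\ep$ at every direction, for every $\ep>0$.
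\end{lemma}
\begin{proof}
If $\lambda<1$, then $a$ has slope $\le1$ at an integral direction by Lemma \ref{lem;slope}. So we may assume the second hypothesis. Choose $d>0$ prime to $\ell$ such that all $c_j=d\xi(w_j)$ are integers. Let $\pi\colon T\to T'=\Gm^r$ be the isogeny with coordinates $u$ and $w'_j=w_j^du^{-c_j}$.

The operator $\pi^*\pi_*$ replaces each $w_j$ by $\dv(t^d-w_j^d)$. The function $(t^d-w_j^d)/(t-w_j)^d$ is $1$ at $\infty$ and $(-1)^{d+1}$ at $0$. Apply Lemma \ref{lem;rec} to this function if $d$ is odd. If $d$ is even, then $\ell\ne2$ and we apply it to the square. In both cases we get $\pi^*\pi_*a=d^{r-1}a$.

Put $a'=\pi_*a\in F[\mu_{\xi,1,C}]$. Since $\xi(w'_j)=0$, property (T2) gives $a'\in F((\A^1,0)\otimes\Gm^{r-1})$, where $u$ is the first coordinate. By (C4),
\[a'\in F((\P^1,0+s\infty)\otimes\Gm^{r-1})\quad\text{for all large }s.\]
Let $\Theta\in\Cor(T',T')$ replace $u$ by $\dv(t^{s+1}-ut^s-u)-\dv(t^s+1)$. We have
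\[\frac{t^{s+1}-ut^s-u}{(t^s+1)(t-u)}=1-\frac t{(t^s+1)(t-u)}\equiv1\bmod(0+s\infty),\]
so $\Theta^*a'=a'$.

If $v(u)\ge0$, the roots of $t^{s+1}-ut^s-u$ have valuation $v(u)/(s+1)$, and those of $t^s+1$ have valuation $0$. The vector $\nu-\nu(u)\xi$ depends only on the $\nu(w'_j)$, so $\Theta$ does not change it. By (T3), $a'\in F[\mu_{\xi,1/(s+1),C}]$. The same then holds for $a=d^{1-r}\pi^*a'$, and Lemma \ref{lem;slope} finishes the proof.
\end{proof}

\begin{lemma}\label{lem;FH}
Let $\Sigma$ be a finite subset of $F(\Gm^r)$. There are finitely many isogenies $\pi_\alpha\colon\Gm^r\to T_\alpha$ of degree prime to $\ell$, coordinates on each $T_\alpha$, and $c_\alpha\in\Z_{(\ell)}$, such that
\[\mathrm{id}=\sum_\alpha c_\alpha\pi_\alpha^*\pi_{\alpha*}\quad\text{on }F(\Gm^r),\]
and such that $\pi_{\alpha*}a$ is tame for all $\alpha$ and all $a\in\Sigma$.
\end{lemma}
\begin{proof}
Let $|\cdot|$ be the Euclidean norm on $\R^r$. Choose $N$ with $\Sigma\subset F[N|\cdot|]$. Let $q$ be a large prime, different from $\ell$ and from the characteristic, and let $H_0$ be the $q$-torsion of $\Gm^r$. Counting the hyperplanes through a point of $\mathbf F_q^r$ gives an identity of zero-cycles
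\[q^{r-1}[1]=\sum_{H}[H]-\frac{q^{r-1}-1}{q-1}[H_0],\]
where $H$ runs through the subgroups of index $q$ in $H_0$. We take for the $\pi_\alpha$ the quotients by these groups $H$ and by $H_0$. This gives the formula for the identity map.

The character lattice of $T_\alpha$ has the form $\Lambda=q\Z^r+\Z\rho$. The $2\times2$ minors of two vectors of $\Lambda$ are divisible by $q$. Hence $|\chi||\chi'|\ge q$ for linearly independent $\chi,\chi'\in\Lambda$.

By Hermite's reduction theorem, $\Lambda$ has a basis the product of whose lengths is at most $C_r$ times the covolume, where $C_r$ depends only on $r$. Call its shortest member $u$ and the others $w_j$. Then $|w_j|\ge\sqrt q$, and the dual basis satisfies $|w_j^*|\le C_r/|w_j|$. For $q$ large we get $N|w_j^*|\le1$.

A centred point of the $j$-th pair in Definition \ref{def;tame}(1) has $\nu=\nu(w_j)w_j^*$. The modulus of that pair has valuation $|\nu(w_j)|\ge N|\nu|$ at this point. So $\pi_{\alpha*}a$ is tame by (T2).
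\end{proof}

\section{Purity with modulus}\label{sec;mod}

\subsection{Coprime multiplicities}
By Corollary \ref{cor;local}, the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm;coprime} follows from the next result.

\begin{thm}
If $m_1,\dots,m_r$ are pairwise coprime, then $M^\bullet(F)$ is exact in degrees $<r$ for every $F\in\sC(K)$.
\end{thm}
\begin{proof}
We may replace $F$ by $F\otimes\Z_{(\ell)}$ for a prime $\ell$. Take a cocycle of degree $<r$ and apply Lemma \ref{lem;FH} to the set of its components. Translation by a zero-cycle of $\Gm^r$ is an endomorphism of each $\fX_J$, so $\pi_\alpha^*\pi_{\alpha*}$ acts on $M^\bullet(F)$.

Fix $\pi=\pi_\alpha$, with character lattice $\Lambda\subset\Z^r$ and basis $u,w_2,\dots,w_r$. Let $M'$ be the image under $\pi^*$ of the tame sections. Put $M'_J=M'\cap M_J$ and $M'_i=M'_{\{i\}}$. It suffices to show that the subcomplex formed by the $M'_J$ is exact except at $M'_\emptyset$. Since $\deg\pi$ is invertible, a section $a'$ lies in $F[\mu]$ if and only if $\pi^*a'$ does. So Lemmas \ref{lem;slope} and \ref{lem;small} apply to the elements of $M'$.

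Write $u=(u_1,\dots,u_r)\in\Z^r$ and $\nu=\sum\nu_ie_i\in\Lambda^\vee=\R^r$. For $u_i>0$ put
\[\xi_i=e_i/u_i,\qquad\lambda_i=m_i/u_i.\]
By (C4) and (T1), each $a\in M'_i$ lies in $F[\mu]$ for
\[\mu(\nu)=\max(m_i\nu_i,-N\nu_i)+N\sum_{j\ne i}|\nu_j|\]
with $N$ large. So $a$ has slope $\le\lambda_i$ at $\xi_i$.

Call an index $i$ with $u_i>0$ \emph{small} if $\lambda_i<1$, or if $\lambda_i=1$ and $\ell\nmid m_i$. Put $\lambda_i^*=0$ if $i$ is small and $\lambda_i^*=\lambda_i$ otherwise.

\emph{The non-zero $\lambda^*_i$ are distinct.} Indeed, suppose $m_iu_j=m_ju_i$ with $i\ne j$. Then $m_i$ divides $u_i$ by coprimality, so $\lambda_i=\lambda_j\le1$. If neither index is small, $\ell$ divides both $m_i$ and $m_j$, which is impossible.

The closure of the graph of $u$ in $X_J\times\P^1$, with the pullback of $D_J$, is isomorphic to $\fX_J$ in $\MCor$. Let $\fX^+_J$ and $\fX^-_J$ be its open subpairs $\{u\ne\infty\}$ and $\{u\ne0\}$. By (C1) and (C3),
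\begin{equation}\label{eq;glue}
M_J=F(\fX_J^+)\cap F(\fX_J^-).
\end{equation}

\begin{claim}
Let $J_+=\{i\in J\mid u_i>0\}$. If $J_+=\emptyset$, then $M'\subset F(\fX_J^+)$. If $i\in J_+$ minimizes $\lambda_i^*$ on $J_+$, then $M'_i\subset F(\fX^+_J)$.
\end{claim}

We check the hypothesis of (T2). At a centred point of $\fX_J^+$ we have $\nu(u)\ge0$, $\nu_j\ge0$ for $j\in J$, and $\nu_j=0$ for $j\notin J$. The modulus has valuation $\sum m_j\nu_j$ there.

Suppose $J_+=\emptyset$. Then $\nu(u)=0$. By Lemma \ref{lem;slope}, each $a\in M'$ lies in $F[\mu_{\xi,\lambda,\ep}]$ for some $\xi,\lambda$ and all $\ep>0$. For $\ep$ small we have $\mu_{\xi,\lambda,\ep}(\nu)=\ep\|\nu\|\le\sum m_j\nu_j$.

Suppose $i$ is small. By Lemmas \ref{lem;small} and \ref{lem;slope}, $M'_i\subset F[\mu_{\xi_i,\ep,\ep}]$ for all $\ep>0$. The required inequality again holds for $\ep$ small.

Suppose $i$ is not small. Then no index of $J_+$ is small, so $\lambda_iu_j<m_j$ for all $j\in J-\{i\}$. The linear map $\nu\mapsto\nu-\nu(u)\xi_i$ kills $e_i$. Hence, for a constant $C$ and for $\ep$ small,
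\[\mu_{\xi_i,\lambda_i,\ep}(\nu)\le m_i\nu_i+\sum_{j\in J-\{i\}}(\lambda_iu_j+C\ep)\nu_j\le\sum m_j\nu_j.\]
By Lemma \ref{lem;slope} this proves the claim.

Replacing $u$ by $u^{-1}$ gives the corresponding statement for $\fX_J^-$. Together with \eqref{eq;glue} we obtain:
\begin{itemize}
\item $M'_J=\bigcap_{i\in J}M'_i$;
\item $M'_i=M'$ if $u_i=0$;
\item if $u_iu_j>0$, one of $M'_i$ and $M'_j$ contains the other (take $J=\{i,j\}$).
\end{itemize}

Suppose $M'_j\subset M'_i$ with $i\ne j$. The terms with $j\in J$ form a quotient complex. It is acyclic because $M'_{J\cup\{i\}}=M'_J$ for such $J$. So we may discard the index $j$. Among any three indices there is such a pair, so we are left with at most two indices. The assertion is then the exactness of $0\to M'_i\to M'$ or of
\[0\to M'_i\cap M'_j\to M'_i\oplus M'_j\to M'.\qedhere\]
\end{proof}

\subsection{Multiplicities with a common factor}
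We use two known facts on differential forms over a perfect field $\kappa$.

\begin{itemize}
\item[($\Omega$1)] If $\fY=(Y,E)$ is a projective snc pair, every section $\omega$ of $\Omega^1_Y(\log|E|)(E-|E|)$ has modulus $\fY$. That is, $(i_0^*-i_1^*)\Gamma^*\omega=0$ for all $\Gamma\in\MCor(\fX\otimes\bcube,\fY)$. See formula (4) in the introduction of \cite{rs3}, together with \cite[Th.~1.6]{rs1}.
\item[($\Omega$2)] Let $L/\kappa$ be a function field in two variables. Let $v$ be a valuation of $L/\kappa$ with value group the lexicographic $\Z^2$. The Parshin residue $\Res_v\colon\Omega^2_L\to\kappa$ satisfies
\[\Res_v(h\dlog f\wedge\dlog g)=\det(v(f),v(g))\Tr_{\kappa(v)/\kappa}(\bar h)\]
if $v(h)\ge0$. For $L'/L$ finite, $\Res_v\circ\Tr_{L'/L}=\sum_{v'|v}\Res_{v'}$. See \cite{lom} and \cite[\S2.4]{yek}. Here $\Tr_{L'/L}$ is the $\Omega^\bullet_L$-linear trace on forms, which also gives the transfers on $\Omega^1$ at generic points.
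\end{itemize}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem \ref{thm;coprime}]
Suppose that $D_1$ and $D_2$ meet and that their multiplicities $m_1,m_2$ have greatest common divisor $d>1$. We first work over the prime field $k_0$, with coordinates $x,y$ on $\Gm^2$. Put $u=x^{-m_1/d}y^{-m_2/d}$, complete it to a basis $u,w$ of the characters, and let
\[\omega=u\dlog w.\]
Take $N>\max(m_1,m_2)$ and put
\begin{align*}
\fY_1&=(\P^1,m_1\cdot0+N\infty)\otimes(\P^1,N\cdot0+N\infty),\\
\fY_2&=(\P^1,N\cdot0+N\infty)\otimes(\P^1,m_2\cdot0+N\infty).
\end{align*}
Since $m_i/d<m_i$, the form $\omega$ has modulus $\fY_1$ and modulus $\fY_2$ by ($\Omega$1).

Let $P(\fX)\subset\Omega^1(\fX^\circ)$ be the subgroup generated by the $\Gamma^*\omega$ with $\Gamma\in\MCor(\fX,\fY_i)$, $i=1,2$. The presheaf $P$ is semipure. It is a quotient of $h_0^{\bcube}(\fY_1)\oplus h_0^{\bcube}(\fY_2)$, so it is $\bcube$-invariant \cite[Lem.~1.15, 1.16, 1.22]{sai}. It satisfies (C4) because the presheaves represented by the proper pairs $\fY_i$ do. By \cite[Th.~0.4]{sai}, its sheafification $F$ belongs to $\sC(k_0)$. We still have $F(\fX)\subset\Omega^1(\fX^\circ)$.

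We show that $F_k$ has non-zero $H^1$ with support at a generic point of $D_1\cap D_2$. By Lemma \ref{lem;point} we may assume that $X=\A^2_K$, that $D=\dv(u^{-d})$, and that the point is the origin. By construction $\omega$ is a section of $F$ over the open subpairs $\{y\ne0\}$ and $\{x\ne0\}$ of $(\A^2,D)$, hence over $\A^2-0$. So it suffices to prove $\omega\notin F_K(\A^2_K,D)$.

Assume the contrary. Spreading out and specializing, we get $\omega\in F(\A^2_\kappa,D)$ with $\kappa/k_0$ finite. By \cite[Th.~1.7(2)]{sai}, there is a proper map $X'\to\A^2_\kappa$ which is an isomorphism over $\Gm^2$, and a Nisnevich cover $U\to X'$, such that $\omega\in P(U,D_{|U})$.

Let $v$ be the valuation of $\kappa(x,y)$ with $v(x)=(1,0)$ and $v(y)=(0,1)$. The spectrum of its henselized valuation ring maps to $X'$, and this map lifts to $U$. So $v$ extends to the function field $L$ of a component of $U$, with the same value group and residue field and with a centre on $U$. Put
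\[c(\eta)=\Res_v(u^{-1}\dlog u\wedge\eta)\qquad(\eta\in\Omega^1_L).\]
Then $c(\omega)=\pm1$. We obtain a contradiction by showing that $c$ kills $P(U,D_{|U})$.

By symmetry it suffices to consider an elementary $\Gamma\in\MCor((U,D_{|U}),\fY_1)$ whose function field $L'$ is finite over $L$. Write $x',y',u',w'\in L'$ for the pullbacks of $x,y,u,w$ from $\fY_1$. Then
\[c(\Gamma^*\omega)=\sum_{v'|v}\Res_{v'}\big((u'/u)\dlog u\wedge\dlog w'\big).\]
Each $v'$ has a centre on the normalized closure of $\Gamma$. So admissibility gives
\begin{align*}
-d\,v'(u)&\ge\max(m_1v'(x'),-Nv'(x'))+N|v'(y')|\\
&\ge m_1v'(x')+m_2v'(y')=-d\,v'(u').
\end{align*}
Thus $v'(u'/u)\ge0$. If the inequality is strict, the residue vanishes by ($\Omega$2). If not, then $v'(y')=0$ because $N>m_2$. In that case $v'(u)=v'(u')$ and $v'(w')$ are both multiples of $v'(x')$, so the determinant in ($\Omega$2) vanishes. Hence $c(\Gamma^*\omega)=0$.
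\end{proof}

\begin{remark}\label{rem;regular}
Condition (i) can fail for a reduced \emph{regular} divisor. Let $k$ have characteristic $p$, let $a\in k-k^p$, and put $L=k(a^{1/p})$. The homotopy invariant sheaf $\sK_2$ gives an object $F(\fX)=\sK_2(\fX^\circ\otimes_kL)$ of $\sC(k)$. The surface $D=\{xy=z^p-a\}\subset\A^3$ is regular, while $D_L$ is normal with one singular point $s$, of type $A_{p-1}$. Let $j$ be the inclusion of the complement of $D_L$. The Gersten resolution on $\A^3_L$ gives $j_*\sK_2/\sK_2=\sO^\times_{D_L}$ and $H^*_s(\sK_2)=0$. Hence
\[H^2_s(\A^3,F_{(\A^3,D)})\simeq\operatorname{Pic}(\hen{(D_L)}s-s)\ne0,\]
although $s$ has codimension $3$.
\end{remark}

\section{Implications on reciprocity sheaves}\label{sec;rsc}

Over any field, every $F\in\RSC$ is the restriction to $\Sm$ of an object of $\sC(k)$ \cite[Lem.~1.37, Th.~0.4 and \S11]{sai}. So Theorem \ref{thm;purity} is the case $r=0$ of Corollary \ref{cor;local}.

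\begin{proof}[Proof of Theorem \ref{thm;gersten}]
We apply the following result of Colliot-Th\'el\`ene, Hoobler and Kahn \cite[Th.~5.1.10 and \S6.2]{cthk}. Let $I$ be a presheaf of complexes on $\Sm$, with associated cohomology theory with supports $h^*$. Assume:
\begin{itemize}
\item $I$ is additive and satisfies \'etale excision (axiom SUB1);
\item $\delta\colon I(\P^1_V)\to I(\A^1_V)$ is null-homotopic, naturally in $V$ (axiom SUB2);
\item if $k$ is finite, $h^*$ has natural corestrictions for finite extensions $k'/k$, whose composite with restriction is $[k':k]$ (axiom COH6).
\end{itemize}
Then, for every semi-localization $Y$ of a smooth affine scheme and every $q$, the complex
\[0\to h^q(Y)\to\bigoplus_{x\in Y^{(0)}}h^q_x(Y)\to\bigoplus_{x\in Y^{(1)}}h^{q+1}_x(Y)\to\cdots\]
is universally exact.

Take for $I$ an injective resolution of $F$. Axiom SUB1 holds for Nisnevich cohomology. Axiom SUB2 follows from Theorem \ref{thm;van} and Lemma \ref{lem;delta}. Axiom COH6 is provided by the transfer $F^{\Spec k'}\to F$. The case $q=0$ is assertion (1).

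For $q>0$ we get $H^q(Y_\Nis,F)=0$, since fields have no higher Nisnevich cohomology. Thus $F$ has no higher direct images under $X_\Nis\to X_\Zar$, which gives (2).
\end{proof}

\section{Appendix}

Let $S$ be a local scheme. Recall from \cite[Def.~2.1]{sai} that a \emph{$V$-pair} $(X,Z)$ over $S$ consists of a smooth affine relative curve $X$ and an effective divisor $Z\subset X$ finite over $S$, subject to three conditions:
\begin{itemize}
\item[(i)] $X$ is the complement of an effective Cartier divisor $X_\infty$ in a normal proper $S$-scheme;
\item[(ii)] $X_\infty\cup Z$ has an affine open neighbourhood;
\item[(iii)] the diagonal $Z\to Z\times_SX$ is a principal divisor.
\end{itemize}
The proof of the next lemma adapts the contraction argument of \cite[\S6.7]{blr}.

\begin{lemma}\label{lem;app}
Let $Z\subset\A^1_S$ be a connected effective Cartier divisor finite over $S$. Then $(\A^1_S,Z)$ is a $V$-pair. If $X\to\A^1_S$ is \'etale, with $X$ connected and affine and $X\times_{\A^1_S}Z\simeq Z$, then $(X',Z)$ is a $V$-pair for some open $X'\subset X$ containing $Z$.
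\end{lemma}
\begin{proof}
In all cases (iii) holds, with equation $t\otimes1-1\otimes t$. Let $W\subset\A^1_S$ be the zero scheme of a monic polynomial. Choose a second monic polynomial, of positive degree and prime to the first over the residue field of $S$. The complement of its zeros in $\P^1_S$ is an affine neighbourhood of $W\cup\infty$. This proves the first assertion.

Embed $X$ as a dense open subset in an integral projective $S$-scheme $Y$. Then $Z$ is a Cartier divisor on $Y$. As $Z$ is affine, the maps
\[H^1(Y,\sO((m-1)Z))\to H^1(Y,\sO(mZ))\]
are surjective. These modules are noetherian, so the maps are bijective for large $m$. For such $m$, a generator of the trivial line bundle $\sO(mZ)_{|Z}$ lifts to a section of $\sO(mZ)$ on $Y$. Together with the section $1$, it defines a morphism $g\colon Y\to\P^1_S$ with $g^{-1}(\infty)=mZ$.

The closed set $g(Y-X)$ misses $\infty$, so it is finite over $S$. Hence it lies in a subscheme $W$ as above, which we take non-empty. Put $X'=g^{-1}(\P^1_S-W)\subset X$. The map $X'\to\P^1_S-W$ is proper and quasi-affine, hence finite. It is surjective for dimension reasons. In particular $X'$ is affine.

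Since $S$ is excellent, the normalization of $\P^1_S$ in the function field of $X'$ is finite over $\P^1_S$. It satisfies (i), with $X_\infty$ the preimage of $W$. The preimage of an affine neighbourhood of $W\cup\infty$ gives (ii).
\end{proof}

\end{document}
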